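\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\trans}{^\top}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

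\begin{document}

\title{On the multiplicative complexity and the rank of 3-tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rank of a bilinear map is at most twice its multiplicative complexity.
We show that the factor $2$ is optimal over every field: there are $(0,1)$-tensors of
multiplicative complexity at most $\ell$ and of rank $2\ell-O(\ell^{5/6}\log^{1/3}\ell)$.
Thus commutativity of the variables can save asymptotically one half of the multiplications.
We also show that permuting the factors of a tensor can change its multiplicative complexity
by a factor arbitrarily close to $2$, and that the factor $2$ remains optimal for
multiplication in associative algebras.
\end{abstract}

\section{Introduction}

There are two classical ways to count the multiplications needed to evaluate a system of
bilinear forms in two groups of variables. In a \emph{bilinear} algorithm, each product
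multiplies a linear form in the first group by a linear form in the second. The least number
$R$ of such products is the rank of the associated $3$-tensor. In a \emph{quadratic} algorithm,
both factors may involve all the variables, which are assumed to commute. The least number $L$
of such products is the multiplicative complexity. Over an infinite field, $L$ is the least
number of nonscalar multiplications and divisions in an arbitrary straight line program
\cite{Str73}. So $L$ is the actual cost of the computation, while $R$ is the quantity that is
usually studied. The passage from one to the other rests on the inequalities
\begin{equation}\label{classical}
L\le R\le 2L,
\end{equation}
see \cite[\S14.1]{BCS}.

The question of how much commutativity can save goes back to Winograd's algorithm for inner
products \cite{Win68}. That algorithm nearly halves the cost of the school method for matrix
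multiplication, but the school method is far from optimal among bilinear algorithms
\cite{Str69}. Ja'Ja' \cite{Ja80} showed that $R<2L$ for every nonzero system, and suggested that
commutativity should be of little use over algebraically closed fields. The largest ratio $R/L$
that we know of in the literature tends to $7/6$, and is obtained over the field with two
elements \cite{HK71,Ja80}.

This paper has three aims. The first is to prove that the constant $2$ in (\ref{classical})
cannot be lowered over any field $\F$. More precisely, let $R_\F(\ell)$ be the largest rank of a
system of bilinear forms of multiplicative complexity at most $\ell$. We show that for large
$\ell$
\begin{equation}\label{mainineq}
2\ell-C\ell^{5/6}(\log \ell)^{1/3}\le R_\F(\ell)\le 2\ell-\ell^{1/2},
\end{equation}
where $C$ is an absolute constant. The second aim concerns duality. The rank does not depend on
which of the three factors of a tensor is regarded as the output \cite{HM73}. The multiplicative
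complexity does \cite{Ja80}, and by (\ref{classical}) it changes by a factor of at most $2$. We
show that this factor is also optimal. The third aim is to show that $R/L$ comes arbitrarily
close to $2$ for multiplication in finite dimensional associative algebras.

Our examples contain a random $(0,1)$-matrix. The proofs use only matrix theory and a standard
bound on zero patterns of polynomials, and they are the same in every characteristic.

The sections are arranged as follows. \S\ref{sec:basic} fixes the notation, proves the upper
bound in (\ref{mainineq}), and gives the form of the substitution method that we need.
\S\ref{sec:restr} studies the compression $M\mapsto P\trans MQ$ of a $g$-dimensional space of
matrices to matrices of order $m>\sqrt g$. Theorem \ref{restr} says that all the matrices lost in
a generic compression vanish on one subspace of codimension at most $2g/m$. This allows us to
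count the parameters of an algorithm after compressing it, when there are far too many before.
The count is carried out in \S\ref{sec:count}. \S\ref{sec:known} lists the earlier results on $R$
and $L$. \S\ref{sec:main} contains the construction and the main result, Theorem \ref{main}.
\S\ref{sec:alg} treats algebras and states the questions that remain open. \S\ref{sec:app} is an
appendix with the facts about polynomials that we use.

\section{Basic notions and preliminary results}\label{sec:basic}

Throughout, $\F$ is an arbitrary field and $\K$ is its algebraic closure. Logarithms are to the
base $2$. Vectors are columns, and $\be_1,\be_2,\ldots$ is the standard basis. A matrix $M$ is
identified with the bilinear form $(\ba,\bb)\mapsto\ba\trans M\bb$. If $\bE$ is a space of
bilinear forms on $\K^N$ and $\Omega\subseteq\K^N$ is a subspace, then $\bE|_\Omega$ is the space
of their restrictions to $\Omega\times\Omega$.

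We identify a tensor $[t_{ijk}]\in\F^{m_1\times m_2\times m_3}$ with the trilinear form
$\tau=\sum t_{ijk}x_iy_jz_k$. The bilinear forms $\partial\tau/\partial x_i$,
$\partial\tau/\partial y_j$ and $\partial\tau/\partial z_k$ are the \emph{$1$-slices},
\emph{$2$-slices} and \emph{$3$-slices} of $\tau$, respectively. We write $\rank_\F\tau$ for the
least number of rank one tensors over $\F$ with sum $\tau$. We shall use the following
characterization, see \cite[Prop.~14.45]{BCS} or \cite[Theorem 2.4]{Fr12}: for each
$j\in\{1,2,3\}$, the rank of $\tau$ is the least number of rank one matrices whose span contains
all the $j$-slices of $\tau$.

\begin{defn}
The multiplicative complexity of a set of quadratic forms over $\F$ is the least $\ell$ for which
there are linear forms $\xi_1,\eta_1,\ldots,\xi_\ell,\eta_\ell$ over $\F$ such that the set lies in
the span of the polynomials $\xi_1\eta_1,\ldots,\xi_\ell\eta_\ell$. We denote by $L_{j,\F}(\tau)$
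the multiplicative complexity of the set of $j$-slices of $\tau$, and put
\[
R_\F(\ell):=\max\{\rank_\F\tau:\ L_{3,\F}(\tau)\le\ell\},
\]
where $\tau$ ranges over tensors of all formats.
\end{defn}

Thus $L_{3,\F}(\tau)$ is the multiplicative complexity of the bilinear map
$\F^{m_1}\times\F^{m_2}\to\F^{m_3}$ given by $\tau$. Clearly $L_{j,\F}(\tau)\le\rank_\F\tau$, and
neither quantity increases when $\F$ is replaced by $\K$. The next proposition is a quantitative
form of the strict inequality of \cite{Ja80}. We include it for comparison with our lower bound.

\begin{prop}\label{upper}
Let $\ell=L_{j,\F}(\tau)$ for some $j$. Then $\rank_\F\tau\le 2\ell-\sqrt\ell$.
\end{prop}

\begin{proof}
We may take $j=3$. Write the $3$-slices as
$f_k=\sum_{l=1}^{\ell}c_{kl}(a_l+b_l)(a_l'+b_l')$, where $a_l,a_l'$ are linear forms in $x$ and
$b_l,b_l'$ are linear forms in $y$. Comparison of bidegrees gives
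\[
f_k=\sum_l c_{kl}(a_lb_l'+a_l'b_l),\qquad \sum_l c_{kl}a_la_l'=0 .
\]
Let $\alpha$ be the dimension of the span of all $a_l,a_l'$, and $\beta$ that of all $b_l,b_l'$.
The first equality shows that $\ell\le\rank_\F\tau\le\alpha\beta$. By symmetry we may assume that
$\alpha\ge\sqrt\ell$.

Among the $2\ell$ pairs $(a_l,b_l)$, $(a_l',b_l')$ choose $\alpha$ whose first components are
linearly independent. Let $\psi$ be a linear map from linear forms in $x$ to linear forms in $y$
which sends the first component of each chosen pair to its second component. Apply the derivation
$\sum_i\psi(x_i)\,\partial/\partial x_i$ to the second equality and subtract the result from the
first. We obtain
\[
f_k=\sum_l c_{kl}\big(a_l(b_l'-\psi(a_l'))+a_l'(b_l-\psi(a_l))\big).
\]
At least $\alpha$ of these $2\ell$ products vanish.
\end{proof}

The \emph{polar form} of a quadratic form $f$ is the bilinear form
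$\hat f(\ba,\bb):=f(\ba+\bb)-f(\ba)-f(\bb)$. It depends linearly on $f$. The polar form of a
product $\xi\eta$ of linear forms is
\[
\xi(\ba)\eta(\bb)+\eta(\ba)\xi(\bb).
\]
We call it a \emph{polarized product}. Its matrix has rank at most $2$, and its restriction to a
subspace is again a polarized product. We never need to recover $f$ from $\hat f$, so
characteristic $2$ requires no separate treatment.

The following proposition is a version of the substitution method of Pan \cite{Pan66} and
Winograd \cite{Win70}.

\begin{prop}\label{subst}
Let $\bV$ be a finite dimensional vector space and $\bZ\subseteq\bV$ a subspace. Let $\bE$ be a
space of bilinear forms on $\bV$ which is spanned by polarized products. Then there is a subspace
$\bU\subseteq\bV$ such that
\[
\bU+\bZ=\bV,\qquad \dim(\bU\cap\bZ)\ge\dim\bZ-\dim\bE,
\]
and every form in $\bE$ vanishes on $(\bU\cap\bZ)\times\bU$.
\end{prop}

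\begin{proof}
Take a basis of $\bE$ consisting of the polar forms of $\xi_l\eta_l$, $l=1,\ldots,\dim\bE$. Choose
a maximal collection of factors, at most one from each product, whose restrictions to $\bZ$ are
linearly independent. Let $\bU$ be the common kernel of the chosen factors. Their independence on
$\bZ$ gives $\bU+\bZ=\bV$, and the inequality is clear.

Let $\ba\in\bU\cap\bZ$ and $\bb\in\bU$. If a factor of $\xi_l\eta_l$ was chosen, then it vanishes
at both $\ba$ and $\bb$. Otherwise, by maximality, the restrictions of $\xi_l$ and $\eta_l$ to
$\bZ$ are combinations of the chosen restrictions, so $\xi_l(\ba)=\eta_l(\ba)=0$. In both cases
$\xi_l(\ba)\eta_l(\bb)+\eta_l(\ba)\xi_l(\bb)=0$.
\end{proof}

\section{Generic compressions of matrix spaces}\label{sec:restr}

Let $\bW\subseteq\K^{N\times N}$ be a subspace. For $P,Q\in\K^{N\times m}$ consider the linear map
\[
\rho_{P,Q}:\bW\to\K^{m\times m},\qquad \rho_{P,Q}(M)=P\trans MQ .
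\]
We say that $(P,Q)$ is \emph{generic for} $\bW$ if $\rho_{P,Q}$ has the largest possible rank for
the given $m$. Such pairs form a nonempty Zariski open set.

Even when $m^2$ is much larger than $\dim\bW$, a generic compression need not be injective. For
example, let $\bW$ consist of all matrices supported in the first row, with $N>m$. The next
theorem shows that, up to a change of basis, concentration in a few rows and columns is the only
obstruction. The proof perturbs a linear map of maximal rank, as in Flanders' work on spaces of
matrices of bounded rank \cite{Fl62}. Here the information comes from a term of second order.

\begin{theo}\label{restr}
Let $\bW\subseteq\K^{N\times N}$ be a subspace of dimension $g<m^2$, and let
$P,Q\in\K^{N\times m}$ be a generic pair for $\bW$. Then there is a subspace
$\Omega\subseteq\K^N$ of codimension at most $2g/m$ such that
\[
\ba\trans M\bb=0\quad\text{for all } M\in\ker\rho_{P,Q}\text{ and all }\ba,\bb\in\Omega .
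\]
\end{theo}

\begin{proof}
Put $\rho=\rho_{P,Q}$, and let $\bN$ and $\bI$ be its kernel and image. Fix a complement $\bC$ of
$\bN$ in $\bW$ and a complement $\bI'$ of $\bI$ in $\K^{m\times m}$. Then $\rho$ maps $\bC$
isomorphically onto $\bI$.

Let $M\in\bN$, $\ba,\bb\in\K^N$ and $i,j\in\{1,\ldots,m\}$. Replacing $P,Q$ by
$P+\alpha\ba\be_i\trans$, $Q+\beta\bb\be_j\trans$ gives the map
\[
\rho_{\alpha,\beta}(X)=\rho(X)+\alpha\,\be_i\ba\trans XQ+\beta\,P\trans X\bb\be_j\trans
+\alpha\beta\,(\ba\trans X\bb)\,\be_i\be_j\trans .
\]
Write it as a block matrix
$\left[\begin{smallmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{smallmatrix}\right]$ from
$\bC\oplus\bN$ to $\bI\oplus\bI'$, with entries in $\K[\alpha,\beta]$. At $\alpha=\beta=0$ the
block $A_{11}$ is invertible and $A_{12}=0$. In particular, $A_{11}$ is invertible over the ring of
formal power series $\K[[\alpha,\beta]]$. Since $(P,Q)$ is generic, all minors of order
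$\dim\bI+1$ vanish for all $\alpha,\beta\in\K$, hence identically. Therefore the Schur complement
$A_{22}-A_{21}A_{11}^{-1}A_{12}$ is zero, and $\rho_{\alpha,\beta}$ annihilates the power series
\[
M-A_{11}^{-1}A_{12}M=M+\alpha M_1+\beta M_2+\alpha\beta M_3+\cdots,\qquad M_1,M_2,M_3\in\bC .
\]
The coefficients of $\alpha$, $\beta$ and $\alpha\beta$ give
\begin{gather}
\rho(M_1)+\be_i\ba\trans MQ=0,\qquad \rho(M_2)+P\trans M\bb\be_j\trans=0,\label{first}\\
\rho(M_3)+\be_i\ba\trans M_2Q+P\trans M_1\bb\be_j\trans+(\ba\trans M\bb)\,\be_i\be_j\trans=0 .
\label{second}
\end{gather}

Define
\[
\bU_1=\{\bc\in\K^m:\ \be_i\bc\trans\in\bI\text{ for all }i\},\qquad
\bU_2=\{\bc\in\K^m:\ \bc\be_j\trans\in\bI\text{ for all }j\}.
\]
As $\bI$ contains $\K^m\otimes\bU_1$ and $\bU_2\otimes\K^m$, both $\bU_1$ and $\bU_2$ have
dimension at most $g/m$. Since $i,j$ were arbitrary, (\ref{first}) shows that
$Q\trans M\trans\ba\in\bU_1$ and $P\trans M\bb\in\bU_2$.

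Since $\dim\bI<m^2$, we can now fix $i,j$ with $\be_i\be_j\trans\notin\bI$. Fix also a linear
functional $\phi$ on $\K^{m\times m}$ with $\phi(\bI)=0$ and $\phi(\be_i\be_j\trans)=1$. Put
\begin{align*}
\bC_1&=\{X\in\bC:\ \rho(X)=\be_i\bc\trans\text{ for some }\bc\in\bU_1\},\\
\bC_2&=\{X\in\bC:\ \rho(X)=\bc\be_j\trans\text{ for some }\bc\in\bU_2\}.
\end{align*}
These spaces have dimension at most $g/m$ and do not depend on $M,\ba,\bb$. By (\ref{first}),
$M_1\in\bC_1$ and $M_2\in\bC_2$. Let $\Omega$ consist of the vectors $\mathbf{w}\in\K^N$ such that
\[
\phi(P\trans X\mathbf{w}\be_j\trans)=0\text{ for all }X\in\bC_1,\qquad
\phi(\be_i\mathbf{w}\trans XQ)=0\text{ for all }X\in\bC_2 .
\]
Then $\codim\Omega\le\dim\bC_1+\dim\bC_2\le 2g/m$. If $\ba,\bb\in\Omega$, then $\phi$ annihilates
the first three terms in (\ref{second}). Hence $\ba\trans M\bb=0$.
\end{proof}

\section{Random slices}\label{sec:count}

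In this section we show that if a span of low rank matrices contains enough random elements of a
given matrix space, then it contains almost all of that space. The argument is a count of
parameters. We carry it out with zero patterns, so that it applies to $(0,1)$-coefficients over
any field. Counts of this kind go back to \cite{He83}; see \cite{PR94,RBG} for their use in lower
bounds.

\begin{defn}
Let $\Lambda:\K^r\to\K^{m_1\times m_2}$ be a linear map, not necessarily injective. A subspace of
$\K^r$ is $\Lambda$-admissible if it equals $\Lambda^{-1}(\bH)$ for a space $\bH$ spanned by at
most $2r$ matrices, each of rank at most $2$.
\end{defn}

\begin{prop}\label{count}
Let $r,n,h,m_1,m_2$ be positive integers with $r\ge 9$, $n\le r$ and $m_1\le r$. Let
$\Lambda:\K^r\to\K^{m_1\times m_2}$ be linear. Call $G\in\{0,1\}^{n\times r}$ exceptional if some
$\Lambda$-admissible subspace of codimension at least $h$ contains all the rows of $G$. Then the
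proportion of exceptional matrices is at most
\[
r^{16r(m_1+m_2)}\,2^{-nh}.
\]
\end{prop}

\begin{proof}
Regard matrices in $\K^{m_1\times m_2}$ as columns of length $m_1m_2$, and $\Lambda$ as a matrix
with columns $\Lambda_1,\ldots,\Lambda_r$. A matrix of rank at most $2$ has the form
$\ba\bb\trans+\ba'{\bb'}\trans$. Hence there is an $m_1m_2\times 2r$ matrix $\Phi(\theta)$, whose
entries are quadratic polynomials in
\[
\nu:=4r(m_1+m_2)
\]
variables $\theta$, such that every space $\bH$ in the definition is the column space of
$\Phi(\theta)$ for some $\theta\in\K^\nu$.

Let $G=[g_{kj}]$ be exceptional, and let $\theta_0$ give a corresponding subspace. Choose a set
$J_1$ of columns of $\Phi(\theta_0)$ forming a basis of its column space. Extend it by a set $J_2$
of columns of $\Lambda$ to a basis of the column space of $[\Phi(\theta_0)\,|\,\Lambda]$. Then
$|J_2|$ is the codimension of the admissible subspace, so $|J_2|\ge h$. Choose a set $I$ of rows
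such that the submatrix $\Delta(\theta)$ of $[\Phi(\theta)\,|\,\Lambda]$ with rows $I$ and columns
$J_1,J_2$ is square and nonsingular at $\theta_0$. The number of possible triples $(I,J_1,J_2)$ is
at most $2^{m_1m_2+3r}\le 2^\nu$.

Fix such a triple. Fix also the entries $g_{kj}$ with $j\notin J_2$, which can be done in at most
$2^{n(r-h)}$ ways. For each $k$ the vector $\sum_j g_{kj}\Lambda_j$ lies in the span of the columns
$J_1$ of $\Phi(\theta_0)$. By Cramer's rule,
\[
g_{kj}\det\Delta(\theta_0)=\det\Delta_{kj}(\theta_0),\qquad k=1,\ldots,n,\quad j\in J_2 .
\]
Here $\Delta_{kj}(\theta)$ is obtained from $\Delta(\theta)$ by replacing the column coming from
$\Lambda_j$ with the rows $I$ of $-\sum_{j'\notin J_2}g_{kj'}\Lambda_{j'}$. The polynomials
$\det\Delta_{kj}(\theta)$ depend only on the data that we have fixed. There are at most $r^2$ of
them, and their degrees are at most $4r$. As $g_{kj}\in\{0,1\}$, their zero pattern at $\theta_0$
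determines $G$. By Proposition \ref{zero} there are at most $(4r^3+1)^\nu$ zero patterns. So the
number of exceptional matrices is at most
\[
(8r^3+2)^\nu\,2^{n(r-h)}\le r^{4\nu}\,2^{n(r-h)} .\qedhere
\]
\end{proof}

\section{Known results}\label{sec:known}

Before giving the construction we record the results with which it should be compared. None of
them is used in the proofs. Let $\langle a,b,c\rangle$ be the tensor whose $3$-slices are the
entries of the product of an $a\times b$ matrix and a $b\times c$ matrix. Then
\begin{align}
&L_{3,\K}(\tau)=\rank_\K\tau\quad\text{for }\tau\in\K^{m_1\times m_2\times 2},\label{k1}\\
&L_{3,\F}(\langle 2,2,2\rangle)=\rank_\F\langle 2,2,2\rangle=7,\label{k2}\\
&L_{3,\F}(\langle 2,2,n\rangle)\le 3n+2,\label{k3}\\
&\rank_{\F_2}\langle 2,2,n\rangle=\lceil 7n/2\rceil,\label{k4}\\
&L_{3,\F_2}(\langle 2,n,2\rangle)\ge\lceil 27n/8\rceil .\label{k5}
\end{align}
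See \cite{Ja80} for (\ref{k1}) and (\ref{k5}), \cite{Str69,Win71} for (\ref{k2}),
\cite{Win68,Ja80} for (\ref{k3}), and \cite{HK71} for (\ref{k4}). The optimal quadratic algorithms
in (\ref{k2}) were recently classified over algebraically closed fields of characteristic zero
\cite{Sp26}. Feig \cite{Fe81} gave a class of systems for which all minimal division-free
algorithms are bilinear.

Combining (\ref{k3}) and (\ref{k4}) gives the ratio $7/6$ mentioned in the introduction. The
tensors $\langle 2,2,n\rangle$ and $\langle 2,n,2\rangle$ differ by a permutation of the factors.
Hence (\ref{k3}) and (\ref{k5}) show that duality can fail over $\F_2$ by a factor approaching
$9/8$. We now replace both constants by $2$, over every field.

\section{Tensors of rank almost twice their complexity}\label{sec:main}

Let $p,q,n$ be positive integers and $r=pq$. Let $G=[g_{k,ij}]\in\{0,1\}^{n\times r}$, with columns
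indexed by the pairs $(i,j)$, $1\le i\le p$, $1\le j\le q$. Take three groups of variables
\[
(x_1,\ldots,x_n,u_1,\ldots,u_p),\qquad (y_1,\ldots,y_q,v_1,\ldots,v_q),\qquad (z_{ij}),
\]
and define
\begin{equation}\label{deftau}
\gamma_{ij}=\sum_{k=1}^n g_{k,ij}x_k,\qquad w_{ij}=\gamma_{ij}y_j+u_iv_j,\qquad
\tau_G=\sum_{i=1}^p\sum_{j=1}^q w_{ij}z_{ij}.
\end{equation}
So $\tau_G$ is a $(0,1)$-tensor of format $(n+p)\times 2q\times r$, and its rank is at most $2r$.

\begin{theo}\label{main}
Let $p\ge 2$ and $q$ be positive integers such that $r=pq$ satisfies
\begin{equation}\label{hyp}
\sqrt r\ge 200\,p^3\log r ,
\end{equation}
and let $n=\lfloor q/p\rfloor$. Then the following hold for every field $\F$.
\begin{enumerate}
\item $L_{3,\F}(\tau_G)\le r+2q$ for every $G\in\{0,1\}^{n\times r}$.
\item For all $G\in\{0,1\}^{n\times r}$, apart from a proportion of at most $2^{-r}$,
\[
\rank_\F\tau_G\ge\rank_\K\tau_G\ge L_{1,\K}(\tau_G)\ge 2r-2q .
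\]
\end{enumerate}
\end{theo}

The $1$-slices of $\tau_G$ are
\begin{equation}\label{slices}
f_k=\sum_{i,j}g_{k,ij}\,y_jz_{ij}\quad(k=1,\ldots,n),\qquad
h_i=\sum_{j}v_jz_{ij}\quad(i=1,\ldots,p).
\end{equation}
We shall show that an algorithm for the $n$ forms $f_k$ must, after a mild restriction, compute
almost the whole $r$-dimensional span of the monomials $y_jz_{ij}$. This span disappears when we
set $y=0$, and the forms $h_i$ then still require almost $r$ products. A parameter count was also
combined with the substitution method, in a different way, in Shitov's counterexample to the
direct sum conjecture \cite{Sh19}.

We prepare the proof with two estimates. Let $N=2q+r$, and regard $y_j,v_j,z_{ij}$ as the
coordinates on $\K^N$. Let $\bV_y,\bV_v,\bV_z$ be the three coordinate subspaces, so that
$\K^N=\bV_y\oplus\bV_v\oplus\bV_z$. For $\bc=(c_{ij})\in\K^r$ let $M(\bc)\in\K^{N\times N}$ be the
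polar form of $\sum c_{ij}y_jz_{ij}$.

\begin{prop}\label{twobounds}
Let $\Omega\subseteq\K^N$ be a subspace of codimension $d$, and let
$\Omega'=\Omega\cap(\bV_v\oplus\bV_z)$.
\begin{enumerate}
\item The kernel of the map $\bc\mapsto M(\bc)|_\Omega$ has dimension at most $(p+1)d$.
\item If $\bE\subseteq\K^{N\times N}$ is spanned by polarized products and contains
$\hat h_1,\ldots,\hat h_p$, then $\dim\bE|_{\Omega'}\ge r-(p+1)d$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\Omega$ meets each of $\bV_y,\bV_v,\bV_z$ in a subspace of codimension at most $d$. Put
$\bZ=\Omega\cap\bV_z$.

\emph{1.} Summing a reduced echelon basis of $\Omega\cap\bV_y$, we get a vector $\ba$ in this space
with $y_j(\ba)=0$ for at most $d$ indices $j$. If $M(\bc)|_\Omega=0$, then
\[
\ba\trans M(\bc)\bb=\sum_{i,j}c_{ij}\,y_j(\ba)\,z_{ij}(\bb)=0\quad\text{for all }\bb\in\bZ .
\]
So the vector $(c_{ij}y_j(\ba))$ lies in the annihilator of $\bZ$ in $\K^r$, which has dimension at
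most $d$. The map $\bc\mapsto(c_{ij}y_j(\ba))$ has a kernel of dimension at most $pd$. This proves
the first claim.

\emph{2.} Apply Proposition \ref{subst} to $\bZ\subseteq\Omega'$ and $\bE|_{\Omega'}$, and let
$\bU$ be the resulting subspace. For $\ba\in\bU\cap\bZ$ and $\bb\in\bU$ we have
\[
0=\hat h_i(\ba,\bb)=\sum_j v_j(\bb)\,z_{ij}(\ba),\qquad i=1,\ldots,p .
\]
The coordinates $v_j$ vanish on $\bZ$, and $\bU+\bZ=\Omega'\supseteq\Omega\cap\bV_v$. Hence the
vectors $(v_1(\bb),\ldots,v_q(\bb))$, $\bb\in\bU$, fill a subspace of $\K^q$ of codimension at most
$d$. Each of the $p$ rows of the matrix $[z_{ij}(\ba)]$ lies in the annihilator of this subspace.
Thus
\[
pd\ge\dim(\bU\cap\bZ)\ge r-d-\dim\bE|_{\Omega'} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first part follows from Winograd's identity \cite{Win68}:
\[
w_{ij}=(\gamma_{ij}+v_j)(u_i+y_j)-\gamma_{ij}u_i-v_jy_j .
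\]
It shows that all the $w_{ij}$ lie in the span of the $r$ products $(\gamma_{ij}+v_j)(u_i+y_j)$,
the $np\le q$ products $x_ku_i$, and the $q$ products $v_jy_j$.

We turn to the second part, where only the last inequality needs proof. Let
$m=\lfloor 2\sqrt r\rfloor$. By (\ref{hyp}), $3r<m^2$, $m\le r$ and $n\ge q/(2p)$.

For each $G$ fix $\ell_G:=L_{1,\K}(\tau_G)\le 2r$ products of linear forms on $\K^N$ whose span
contains the forms (\ref{slices}). Let $\bE_G$ be the span of their polar forms, and let
\[
\bW_G=\bE_G+M(\K^r).
\]
Then $\dim\bW_G\le 3r<m^2$. There are finitely many matrices $G$ and $\K$ is infinite. Hence we
can choose one pair $P,Q\in\K^{N\times m}$ which is generic for all the spaces $\bW_G$. Define
\[
\Lambda:\K^r\to\K^{m\times m},\quad \Lambda(\bc)=P\trans M(\bc)Q,\qquad
\bS_G=\Lambda^{-1}(P\trans\bE_GQ).
\]
The map $\Lambda$ is the same for all $G$. The subspace $\bS_G$ is $\Lambda$-admissible, since
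polarized products have rank at most $2$. It contains the rows of $G$, since $\hat f_k\in\bE_G$.
By (\ref{hyp}),
\[
nq\ge\frac{r^2}{2p^3}\ge 100\,r^{3/2}\log r,\qquad\text{while}\qquad
32\,rm\log r\le 64\,r^{3/2}\log r .
\]
Proposition \ref{count}, with $m_1=m_2=m$ and $h=q$, shows that
\begin{equation}\label{good}
\dim\bS_G>r-q
\end{equation}
for all $G$ apart from a proportion of at most $2^{-36r^{3/2}\log r}\le 2^{-r}$.

Fix $G$ satisfying (\ref{good}). Let $\Omega$ be the subspace which Theorem \ref{restr} gives for
$\bW_G$. Its codimension satisfies $d\le 6r/m<4\sqrt r$. Let $\bc\in\bS_G$. Then there is
$X\in\bE_G$ with $P\trans(M(\bc)-X)Q=0$. As $M(\bc)-X\in\bW_G$, the forms $M(\bc)$ and $X$ agree
on $\Omega\times\Omega$. Therefore
\[
M(\bS_G)|_\Omega\subseteq\bE_G|_\Omega .
\]
Let $\Omega'=\Omega\cap(\bV_v\oplus\bV_z)$. All the coordinates $y_j$ vanish on $\Omega'$, so
$M(\bS_G)|_\Omega$ lies in the kernel of the restriction map $\bE_G|_\Omega\to\bE_G|_{\Omega'}$.
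Using (\ref{good}) and both parts of Proposition \ref{twobounds}, we obtain
\begin{align*}
\ell_G\ \ge\ \dim\bE_G|_\Omega\ &\ge\ \dim M(\bS_G)|_\Omega+\dim\bE_G|_{\Omega'}\\
&\ge\ \big(r-q-(p+1)d\big)+\big(r-(p+1)d\big).
\end{align*}
Finally, $2(p+1)d\le 12p\sqrt r\le r/p=q$ by (\ref{hyp}). Hence $\ell_G\ge 2r-2q$.
\end{proof}

\begin{corol}\label{cor1}
There are absolute constants $C$ and $\ell_0$ such that (\ref{mainineq}) holds for every field $\F$
and every integer $\ell\ge\ell_0$.
\end{corol}

\begin{proof}
The upper bound follows from Proposition \ref{upper}, since $2\ell-\sqrt\ell$ increases on the
nonnegative integers. For the lower bound let
\[
p=\Big\lfloor\Big(\frac{\sqrt\ell}{400\log\ell}\Big)^{1/3}\Big\rfloor,\qquad
q=\Big\lfloor\frac{\ell}{p+2}\Big\rfloor,\qquad r=pq .
\]
For large $\ell$ we have $p\ge2$ and $\ell/4\le r\le\ell$, so (\ref{hyp}) holds. Theorem \ref{main}
gives a tensor $\tau$ with $L_{3,\F}(\tau)\le(p+2)q\le\ell$ and
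\[
\rank_\F\tau\ge 2(p+2)q-6q\ge 2\ell-2(p+2)-\frac{6\ell}{p}
=2\ell-O\big(\ell^{5/6}(\log\ell)^{1/3}\big).\qedhere
\]
\end{proof}

\begin{corol}\label{cor2}
For every field $\F$,
\[
\sup_{\tau\ne0}\frac{\rank_\F\tau}{L_{3,\F}(\tau)}
=\sup_{\tau\ne0}\frac{L_{1,\F}(\tau)}{L_{3,\F}(\tau)}=2 .
\]
\end{corol}

\begin{proof}
Both ratios are at most $2$ by Proposition \ref{upper}. For each $p\ge 2$, condition (\ref{hyp})
holds for large $q$. Theorem \ref{main} then gives a tensor for which both ratios are at least
$(2p-2)/(p+2)$.
\end{proof}

\section{Multiplication in associative algebras}\label{sec:alg}

For a finite dimensional algebra $\cA$ over $\F$ let $R(\cA)$ and $L(\cA)$ be the rank and the
multiplicative complexity of the multiplication map $\cA\times\cA\to\cA$. Any bilinear map can be
built into the radical of an algebra. However, the unit element then costs up to two extra
multiplications per dimension. This is too much for the tensors $\tau_G$, which have $r$ outputs.
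So we first reduce the number of outputs.

\begin{theo}\label{small}
Let $\F$ be a field and $r=p^7$. For all large integers $p$ there is a tensor
$\sigma\in\F^{m_1\times m_2\times m_3}$ such that, as $p\to\infty$,
\[
m_1+m_2+m_3=o(r),\qquad L_{3,\F}(\sigma)\le r+o(r),\qquad \rank_\K\sigma\ge 2r-o(r).
\]
\end{theo}

\begin{proof}
Let $q=p^6$. Then (\ref{hyp}) holds for large $p$. Let $n=\lfloor q/p\rfloor$, and fix $G$ as in
the second part of Theorem \ref{main}. Put $m_1=n+p\le q$ and $m_2=2q$. View the forms $w_{ij}$ of
(\ref{deftau}) as $m_1\times m_2$ matrices of rank at most $2$, and define
$\Lambda(\bc)=\sum c_{ij}w_{ij}$ for $\bc\in\K^r$. Let
\[
m_3=\big\lceil 7\sqrt{rq\log r}\,\big\rceil=o(r).
\]
Apply Proposition \ref{count} with both $n$ and $h$ replaced by $m_3$. Since
$r^{48rq}2^{-m_3^2}<1$, some $H\in\{0,1\}^{m_3\times r}$ is not exceptional. Let $\sigma$ be the
tensor whose $3$-slices are the images under $\Lambda$ of the rows of $H$. These slices are sums of
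the $w_{ij}$, so $\sigma$ is defined over $\F$ and $L_{3,\F}(\sigma)\le r+2q$.

Let $s=\rank_\K\sigma\le 2r$, and let $\bH$ be a span of $s$ rank one matrices which contains the
$3$-slices of $\sigma$. The admissible subspace $\Lambda^{-1}(\bH)$ contains the rows of $H$, so
its codimension is less than $m_3$. It therefore spans $\K^r$ together with fewer than $m_3$
standard basis vectors. Consequently all the $w_{ij}$ lie in the span of $\bH$ and at most $2m_3$
further rank one matrices. Hence
\[
s+2m_3\ge\rank_\K\tau_G\ge 2r-2q .\qedhere
\]
\end{proof}

\begin{corol}\label{algebra}
For every field $\F$ and every $\varepsilon>0$ there is a finite dimensional local associative
$\F$-algebra $\cA$ with unit such that $R(\cA)\ge(2-\varepsilon)L(\cA)$.
\end{corol}

\begin{proof}
Let $\varphi:\F^{m_1}\times\F^{m_2}\to\F^{m_3}$ be the bilinear map of the tensor $\sigma$ in
Theorem \ref{small}. On $\mathfrak m=\F^{m_1}\oplus\F^{m_2}\oplus\F^{m_3}$ define
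\[
(\ba,\bb,\bc)\cdot(\ba',\bb',\bc')=(0,0,\varphi(\ba,\bb')).
\]
Every product of three elements is zero, so this multiplication is associative. Adjoining a unit
gives a local algebra $\cA=\F\oplus\mathfrak m$. The map $\varphi$ is a restriction of the
multiplication of $\cA$, so $R(\cA)\ge\rank_\F\sigma\ge 2r-o(r)$. The products involving the
coefficients of the unit cost at most $2\dim\cA$ multiplications. Hence
$L(\cA)\le L_{3,\F}(\sigma)+2\dim\cA\le r+o(r)$.
\end{proof}

Several questions remain open. We have not determined the order of $2\ell-R_\F(\ell)$, for which
(\ref{mainineq}) leaves the exponent between $1/2$ and $5/6$. The proof does not give an explicit
matrix $G$. Proposition \ref{subst} concerns exact algorithms, and we do not know whether the
border rank can be almost twice the multiplicative complexity. Nor do we know whether Corollary
\ref{algebra} holds for commutative or for semisimple algebras.

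\section{Appendix: Generic points and zero patterns}\label{sec:app}

A subset of $\K^\nu$ is \emph{Zariski open} if its complement is the common zero set of a family of
polynomials. Since $\K$ is infinite, a polynomial which vanishes on all of $\K^\nu$ is zero. As a
product of nonzero polynomials is nonzero, finitely many nonempty Zariski open sets have a common
point. If the entries of a matrix are polynomials on $\K^\nu$, then the points where its rank is
largest form a nonempty Zariski open set, defined by the nonvanishing of some minor of that order.
These facts were used in \S\ref{sec:restr} and in the choice of $P,Q$ in \S\ref{sec:main}.

The \emph{zero pattern} of polynomials $F_1,\ldots,F_t$ at $\theta\in\K^\nu$ records which of the
values $F_i(\theta)$ vanish. The following bound is due to Heintz \cite{He83}. The short proof is
that of R\'onyai, Babai and Ganapathy \cite{RBG}.

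\begin{prop}\label{zero}
A list of $t$ polynomials of degree at most $e$ in $\nu$ variables over $\K$ has at most
$(te+1)^\nu$ zero patterns.
\end{prop}

\begin{proof}
Choose one point $\theta_s$ for each zero pattern. Let $J_s=\{i:\ F_i(\theta_s)\ne0\}$ and
$\Pi_s=\prod_{i\in J_s}F_i$. Then $\Pi_s(\theta_{s'})\ne0$ if and only if $J_s\subseteq J_{s'}$.
If the patterns are ordered by $|J_s|$, the matrix $[\Pi_s(\theta_{s'})]$ is triangular with nonzero
diagonal. So the polynomials $\Pi_s$ are linearly independent. They have degree at most $te$, and
the space of such polynomials has dimension at most $(te+1)^\nu$.
\end{proof}

\end{document}
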